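\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\begin{document}
\title{Minimal center vortices and the Y-law in $SU(N)$ Yang-Mills-Higgs models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp energy bound for center vortices in the flavor-symmetric $SU(N)$ Yang-Mills-Higgs model with $N^2-1$ adjoint scalars. On an explicit segment of renormalizable couplings, every configuration of $N$-ality $k$ has tension at least $2\pi v^2k(N-k)$. No ansatz or symmetry is assumed. Equality holds only for one embedded Nielsen-Olesen vortex, up to the symmetries of the model. The Casimir law, previously obtained by comparing particular solutions, is therefore the law of the absolute minima. The result extends to all simple groups with nontrivial center other than $Sp(n)$, $n\geq2$. For widely separated coplanar quarks, we show that the lowest energy is asymptotically that of the cheapest string network, which in $SU(3)$ is the Y-law. We also show that the monopole joining two different vortices has no classical mass gap while the flavor symmetry is exact.
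\end{abstract}

\noindent{\bf Keywords}: confinement, center vortices, Bogomol'nyi bound, Casimir law.

\section{Introduction}

Lattice simulations of pure $SU(N)$ Yang-Mills theory give a detailed picture of the confining string. Its asymptotic tension depends only on the $N$-ality $k$ of the quarks, with values close to the Casimir and sine laws \cite{LTW}. Three quarks in $SU(3)$ are bound by a Y-shaped potential \cite{Tak}. A dual superconductor model should produce such laws as properties of its states of lowest energy.

In ref.~\cite{Ox}, Oxman proposed a Yang-Mills-Higgs (YMH) model with $N^2-1$ adjoint flavors and $SU(N)$ broken to $Z(N)$. He identified, on topological grounds, center vortices, Y-junctions, and junctions containing a monopole, and reduced the vortex equations for $N=2,3$. First-order equations were later found for $SU(2)$ \cite{OV}. Oxman and Sim\~oes obtained solutions with Nielsen-Olesen profiles and tension proportional to $k(N-k)$ \cite{OS}. Junior, Oxman and Sim\~oes treated an arbitrary weight, with the gauge field in the Cartan sector and the diagonal Higgs fields frozen. They showed that the $k$-antisymmetric string is the lightest of these solutions \cite{JOS}, and later extended the ansatz to general quartic potentials \cite{JOS2}. Casimir scaling has also been discussed for particular solutions of models derived from supersymmetric theories \cite{Kn,AK}.

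These works do not exclude configurations of lower energy outside the ansatz. This is a real possibility: in a related $SO(3)$ model, a vortex obeying the Abelian first-order equations has been shown to be unstable in the full theory \cite{Abe}. The usual Bogomol'nyi argument \cite{Bog} cannot settle the matter, since it relies on an additive charge, while $N$ unit center vortices are topologically trivial.

In this article we bound the energy by the distance that a holonomy must travel, from the identity to a center element. This gives the absolute minimum of the tension in each sector, all the minimizers, and the large-distance energy of coplanar quark sources. For $SU(2)$, the results cover the potential of ref.~\cite{Ox} at the first-order point of refs.~\cite{OV,JOS}. For $N\geq3$ we also need the term $\langle\psi_A,\psi_B\rangle^2$, which is allowed in a footnote of ref.~\cite{Ox} and included in ref.~\cite{JOS2}. We shall see that without it the first-order point has additional vacua.

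The model is defined in \S\ref{model}, and its potential is estimated in \S\ref{pot}. The basic inequality is derived in \S\ref{bound}. It is applied to vortices in \S\ref{vort} and to junctions in \S\ref{junc}. Conclusions are given in \S\ref{conc}.

\section{The Yang-Mills-Higgs model}
\label{model}

Let $G$ be compact, simple and simply connected, with nontrivial center $Z(G)$ and Lie algebra $\g$ of dimension $d$. As in ref.~\cite{Ox}, we use hermitian generators and the Killing metric,
\[
X\wedge Y=-i[X,Y],\quad T_A\wedge T_B=f_{ABC}T_C,\quad \langle T_A,T_B\rangle=f_{ACD}f_{BCD}=\delta_{AB}.
\]
There are $d$ adjoint Higgs fields $\psi_A$. The static energy density is
\begin{equation}
e=\tfrac14\langle F_{ij},F_{ij}\rangle+\tfrac12\langle D_i\psi_A,D_i\psi_A\rangle+V,\qquad D_i=\partial_i+gA_i\wedge\;,
\end{equation}
\[
V={\rm const}+\frac{\mu^2}{2}\langle\psi_A,\psi_A\rangle+\frac{\kappa}{3}\,C+\frac{\lambda}{4}\,Q+\frac{\lambda'}{4}\langle\psi_A,\psi_B\rangle\langle\psi_A,\psi_B\rangle,
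\]
where $C=f_{ABC}\langle\psi_A\wedge\psi_B,\psi_C\rangle$ and $Q=\langle\psi_A\wedge\psi_B,\psi_A\wedge\psi_B\rangle$. We consider the line of couplings
\begin{equation}
\lambda=\epsilon g^2,\qquad\lambda'=\tfrac12(1-\epsilon)g^2,\qquad\kappa=-\lambda v,\qquad\mu^2=-\lambda'v^2,
\label{line}
\end{equation}
whose endpoint $\epsilon=1$ is the model of ref.~\cite{JOS}. Our standing assumption is that one of the following holds:
\begin{equation}
\begin{array}{ll}
0<\epsilon\leq1/9, & G \text{ is not isomorphic to } Sp(n),\ n\geq2;\\[2pt]
0<\epsilon\leq1, & G=SU(2).
\end{array}
\label{range}
\end{equation}

All fields are smooth. We rescale to $g=v=1$, so that tensions are measured in units of $v^2$. The letter $c$ denotes positive constants that do not depend on the fields.

Collect the Higgs fields in a real $d\times d$ matrix $\psi$, with $\psi T_A=\psi_A$. For matrices, put $\langle M,M'\rangle=\tr M^TM'$. The associated norm is $|M|$, and the operator norm is $\|M\|$. Let $\hat X$ be the antisymmetric matrix of $Y\mapsto X\wedge Y$, so that $|\hat X|=|X|$ and $D_i\psi=\partial_i\psi+\hat A_i\psi$. Define $\Pi M\in\g$ by
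\[
\langle Y,\Pi M\rangle=\langle\hat Y,M\rangle\quad\text{for all }Y\in\g.
\]
This projection is gauge covariant, annihilates symmetric matrices, and satisfies $\Pi\hat X=X$ and $|\Pi M|\leq|M|$. With a suitable constant, the potential is
\begin{equation}
V=\epsilon V_*+\frac{1-\epsilon}{8}|\Delta|^2,\qquad V_*=\frac Q4-\frac C3+\frac d{12},\qquad\Delta=1-\psi\psi^T.
\end{equation}
The energy is invariant under the flavor transformations $\psi\to\psi R$, $R\in{\rm Aut}(\g)$.

\subsection{Center vortex weights}
\label{weights}

We recall some standard facts \cite{Hel}. Let $\h$ be the Cartan subalgebra. Each $U\in G$ is conjugate to $e^{iH(U)}$ for a unique $H(U)\in\h$ in the alcove, where $0\leq\alpha(H)\leq2\pi$ for all positive roots $\alpha$. The map $H$ is continuous. On the regular elements, one can locally write $U=Se^{iH}S^{-1}$ with smooth $S$ and $H$. The remaining elements lie in the smooth image of a manifold of dimension $d-3$.

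For a center element $z\neq1$, we have $H(z)=2\pi\beta_z$, with $\alpha(\beta_z)\in\{0,\pm1\}$ for every root. Let $\mathcal O_z$ be the adjoint orbit of $\beta_z$. For $\beta\in\mathcal O_z$, the matrix $J=\hat\beta$ has eigenvalues $0,\pm i$. The projectors $P=-J^2$ and $P_0=1-P$ define
\[
\el=P_0\g,\quad\m=P\g,\qquad\el\wedge\el\subset\el,\quad\el\wedge\m\subset\m,\quad\m\wedge\m\subset\el.
\]
This is the decomposition of an irreducible hermitian symmetric space. In particular, the only elements of $\g$ commuting with $\el$ are the multiples of $\beta$. The only linear maps of $\m$ commuting with the action of $\el$ are the combinations of $P$ and $J$. We put
\begin{equation}
m=\dim\m=|\beta|^2,\qquad\sigma_z=\pi m.
\end{equation}
For $SU(N)$ and $z=e^{-2\pi ik/N}$, the weight $\beta_z$ is that of the $k$-antisymmetric representation, and $m=2k(N-k)$.

The groups $Sp(n)$, $n\geq2$, which include $Spin(5)$, are excluded to ensure that each simple ideal of $\el$ contains a long root of $\g$. This is automatic when all roots have equal length. It also holds for $Spin(2n+1)$, $n\geq3$, where $\el=\mathfrak{so}(2n-1)\oplus\mathfrak u(1)$.

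We use indices $p,q,r$ for $\el$ and $a,b$ for $\m$. For $Y\in\m$, the matrix $\hat Y$ consists of the blocks $P\hat YP_0$ and $P_0\hat YP$, each of squared norm $|Y|^2/2$. Hence the operator $\Omega=\hat T_p^T\hat T_p$, which satisfies $0\leq\Omega\leq1$, equals $1/2$ on $\m$. It follows that
\begin{equation}
f_{pab}f_{pab}=\tfrac12m,\qquad d_0:=f_{pqr}f_{pqr}=d-\tfrac32m.
\label{counts}
\end{equation}

\subsection{The embedded Nielsen-Olesen vortex}

Consider, as in ref.~\cite{OS}, the configurations
\begin{equation}
A_i=a_i\beta,\qquad\psi=P_0+({\rm Re}\,\phi)P-({\rm Im}\,\phi)J.
\label{NO}
\end{equation}
With $t=|\phi|$, eq.~(\ref{counts}) gives $Q=d_0+mt^2+\frac12mt^4$ and $C=d_0+\frac32mt^2$. Thus $V=\frac m8(1-t^2)^2$ for every $\epsilon$, and
\[
e=\frac m2\Big(b^2+|\nabla_i\phi|^2+\tfrac14(1-|\phi|^2)^2\Big),\qquad\nabla_i=\partial_i-ia_i,\quad b=\partial_1a_2-\partial_2a_1.
\]
This is $m$ times the Abelian Higgs density at critical coupling. The finite-energy solutions of
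\begin{equation}
(\nabla_1+i\nabla_2)\phi=0,\qquad b=\tfrac12(1-|\phi|^2)
\label{BPS}
\end{equation}
have a vortex number $n\geq0$ and tension $\pi mn$. For $n=1$ the solution exists, approaches the vacuum exponentially, and is unique up to translations and gauge transformations \cite{JT}. Its embedding has asymptotic holonomy $z$ and tension $\sigma_z$.

\section{The Higgs potential}
\label{pot}

Large Higgs fields will be controlled by a truncation. Fix a smooth odd function $\tau$, with $\tau(h)=h$ on $[0,1]$, $0\leq\tau'\leq1$ and $\tau^2\leq3/2$. Let $\tilde\psi$ be obtained from $\psi$ by replacing each singular value $h$ by $\tau(h)$, and put $\tilde\Delta=1-\tilde\psi\tilde\psi^T$. The map $\psi\mapsto\tilde\psi$ is smooth and gauge covariant.

This map does not increase distances. Indeed, for symmetric matrices with eigenvalues $h_i,h'_j$ and eigenvectors $u_i,u'_j$,
\[
|\tau(M)-\tau(M')|^2=\sum_{i,j}(\tau(h_i)-\tau(h'_j))^2\langle u_i,u_j'\rangle^2\leq|M-M'|^2,
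\]
and we may take $M=\left(\begin{smallmatrix}0&\psi\\ \psi^T&0\end{smallmatrix}\right)$. Therefore
\begin{equation}
|D_i\tilde\psi|\leq|D_i\psi|,\qquad\|\tilde\psi\|^2\leq3/2.
\label{trunc}
\end{equation}

We shall show that, for every $\psi$ and every $\beta\in\mathcal O_z$,
\begin{equation}
V(\psi)\geq\tfrac18|\Pi(J\tilde\Delta)|^2.
\label{Vbound}
\end{equation}
We shall also show that, for invertible $\psi$, equality implies
\begin{equation}
\psi=\tilde\psi=(P_0+tP)R,\qquad t>0,\quad R\in{\rm Aut}(\g).
\label{Veq}
\end{equation}

\subsection{General $G$}

Here $\epsilon\leq1/9$. Write $\Delta=\Delta_0+\Delta_1+\Delta_2+\Delta_3$, where $\Delta_0=P_0\Delta P_0$ and $\Delta_1=P\Delta P_0+P_0\Delta P$. The terms $\Delta_2$ and $\Delta_3$ are the parts of $P\Delta P$ that anticommute and commute with $J$, respectively. Define
\[
\K(\Delta)=\tr(\hat T_p^T\Delta\hat T_p\Delta),\qquad w(\Delta)=|\Delta|^2-|\Pi(J\Delta)|^2.
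\]
These are quadratic forms on symmetric matrices, and $0\leq w(\Delta)\leq|\Delta|^2$. The Cauchy-Schwarz inequality gives $|\K(\Delta)|\leq\tr(\Omega\Delta^2)\leq|\Delta|^2$.

In terms of the rows $\chi_A=\psi^TT_A$,
\[
Q=\sum_A|\psi^T\hat T_A\psi|^2,\qquad C=\sum_A\langle\psi^T\hat T_A\psi,\hat\chi_A\rangle=f_{ABC}\langle\chi_A\wedge\chi_B,\chi_C\rangle,
\]
where the last equality holds for each $A$ separately. Then $C=C_\el+3C_\m$, with
\[
C_\el=f_{pqr}\langle\chi_p\wedge\chi_q,\chi_r\rangle,\qquad C_\m=f_{pab}\langle\chi_p\wedge\chi_a,\chi_b\rangle.
\]
The terms with $A=a$ contribute $2C_\m$ to $C$. Expanding $\sum_a|\psi^T\hat T_a\psi-\hat\chi_a|^2\geq0$, we get
\begin{equation}
\sum_a|\psi^T\hat T_a\psi|^2\geq4C_\m-m+\tr(P\Delta).
\label{Qm}
\end{equation}
The rest of $Q$ is $\K(1-\Delta)$, that is,
\begin{equation}
\sum_p|\psi^T\hat T_p\psi|^2=d_0+\tfrac12m-2\,\tr(\Omega\Delta_0)-\tr(P\Delta)+\K(\Delta).
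\label{Ql}
\end{equation}

To estimate $C_\el$, we use that the three-form $f$ is largest on the $\mathfrak{su}(2)$ of a long root \cite{Tas}. Let $\gamma$ be the length of such a root. Rotating $X$ into $\h$ shows that $|X\wedge Y|\leq\gamma|X||Y|$ for all $X,Y$. Let $\mathfrak s$ be a simple ideal of $\el$, of dimension $d_s$, on which $\Omega=\omega_s\leq1$. It contains orthonormal $u_1,u_2,u_3$ with $u_1\wedge u_2=\gamma u_3$.

Denote by a bar the average over the adjoint group of $\mathfrak s$. A simple algebra has only one invariant three-form, up to scale. The structure constants of $\mathfrak s$ therefore form the tensor
\[
\frac{\omega_sd_s}{6\gamma}\;\overline{\varepsilon_{ijk}\,u_i\otimes u_j\otimes u_k},
\]
where the coefficient is fixed by contraction with $f$. The contribution of $\mathfrak s$ to $C_\el$ is then
\[
\frac{\omega_sd_s}{\gamma}\,\overline{\langle\psi^Tu_1\wedge\psi^Tu_2,\psi^Tu_3\rangle}\leq\frac{\omega_sd_s}{3}\sum_{i=1}^3\overline{|\psi^Tu_i|^3}.
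\]
For a unit vector $u\in\el$, we have
\[
|\psi^Tu|^3\leq\tfrac12\big(|\psi^Tu|^2+|\psi^Tu|^4\big)\leq1-\tfrac32\langle u,\Delta_0u\rangle+\tfrac12|\Delta_0u|^2.
\]
By Schur's lemma, $d_s\,\overline{uu^T}$ is the projector onto $\mathfrak s$ for each unit $u\in\mathfrak s$. Summing over the ideals,
\begin{equation}
C_\el\leq d_0-\tfrac32\tr(\Omega\Delta_0)+\tfrac12|\Delta_0|^2.
\label{Cl}
\end{equation}
When eqs.~(\ref{Qm})--(\ref{Cl}) are inserted in $V_*$, the terms in $C_\m$, the constants and the linear terms all cancel. What remains is
\begin{equation}
8V_*\geq2\K(\Delta)-\tfrac43|\Delta_0|^2.
\label{Vstar}
\end{equation}

We now compare this with $w$. Since $\hat T_p$ commutes with $J$, there are no cross terms between the four parts of $\Delta$ in $\K$. There are none in $w$ either, because $J\Delta_0=0$, $J\Delta_2$ is symmetric, $\Pi(J\Delta_1)\in\m$ and $\Pi(J\Delta_3)\in\el$. The antisymmetric part of $J\Delta_1$ has squared norm $|\Delta_1|^2/4$, so
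\begin{equation}
w(\Delta)\geq|\Delta_0|^2+\tfrac34|\Delta_1|^2+|\Delta_2|^2+w(\Delta_3).
\label{wlow}
\end{equation}

Choose the $T_a$ so that $\Delta_3T_a=s_aT_a$ and $J$ permutes them up to sign. Then
\[
\Pi(J\Delta_3)=\sum_as_a\,T_a\wedge JT_a,\qquad\K(\Delta_3)=\sum_{a,b}s_as_b|T_a\wedge T_b|^2.
\]
For $X,Y\in\m$ we have $JX\wedge Y=-X\wedge JY$, and the Jacobi identity gives
\[
\langle X\wedge JX,Y\wedge JY\rangle=|X\wedge Y|^2+|X\wedge JY|^2.
\]
Hence $|\Pi(J\Delta_3)|^2=2\K(\Delta_3)$. Together with eqs.~(\ref{Vstar}) and (\ref{wlow}), this yields
\[
|\Delta|^2-8V_*\leq\tfrac{13}3|\Delta_0|^2+3|\Delta_1|^2+3|\Delta_2|^2+w(\Delta_3)\leq\tfrac{13}3w(\Delta).
\]
As $\epsilon\leq1/9$, we obtain
\begin{equation}
8V\geq|\Delta|^2-\tfrac{13}{27}w(\Delta)\geq\tfrac12|\Delta|^2.
\label{Vw}
\end{equation}

Finally, put $\Delta'=\Delta-\tilde\Delta$. The matrices $\Delta'$ and $\tilde\Delta$ are diagonal in the same basis, and their eigenvalues never have opposite signs. Thus $|\Delta|^2\geq|\tilde\Delta|^2+|\Delta'|^2$. Also $w(\Delta)\leq2w(\tilde\Delta)+2|\Delta'|^2$, so that
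\[
8V-|\Pi(J\tilde\Delta)|^2\geq\tfrac1{27}\big(w(\tilde\Delta)+|\Delta'|^2\big).
\]
This proves eq.~(\ref{Vbound}).

Equality requires $\psi=\tilde\psi$ and $w(\Delta)=0$. The latter means that $P_0\Delta=0$ and $J\Delta=\hat Y$ for some $Y$. This $Y$ commutes with $\el$, so it is a multiple of $\beta$, and $\Delta=(1-t^2)P$. If $\psi$ is invertible, then $\psi=(P_0+tP)R$ with $t>0$ and $R$ orthogonal.

Since $Q$ depends only on $\Delta$, equality also requires $C$ to take its value for $R=1$,
\[
C_\el(R)+3t^2C_\m(R)=d_0+\tfrac32mt^2.
\]
Equations (\ref{Qm}) and (\ref{Cl}), applied to $R$, give $C_\m(R)\leq m/2$ and $C_\el(R)\leq d_0$. Both must be equalities, so $C(R)=d$. But $C(R)$ is the scalar product of $f$ with its rotation by $R$, and $|f|^2=d$. Hence $R$ preserves $f$, which proves eq.~(\ref{Veq}).

\subsection{$SU(2)$}

Since $|\Delta|\geq|\Pi(J\tilde\Delta)|$, it is enough to treat $V_*$. In terms of the singular values of $\psi$,
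\[
4V_*\geq\Phi:=h_1^2h_2^2+h_2^2h_3^2+h_3^2h_1^2-4h_1h_2h_3+1,
\]
with equality if and only if $\det\psi\geq0$. We have
\[
\partial\Phi/\partial h_1=2(h_1-1)(h_2^2+h_3^2)+2(h_2-h_3)^2.
\]
The truncation therefore does not increase $\Phi$, and it lowers $\Phi$ strictly if $\psi$ is invertible and $\psi\neq\tilde\psi$. We may thus assume $h_i^2\leq3/2$ and prove the inequality with $\Delta$ in place of $\tilde\Delta$.

With $x=h_1h_2$ and $y=(h_1^2+h_2^2)/2\geq x$,
\[
y\,[\Phi-(1-y)^2]=2(yh_3-x)^2+(2-y)(y^2-x^2)\geq0.
\]
So $\Phi\geq(1-y)^2$, also when $y=0$, and likewise for the other two pairs. The map $X\mapsto\Pi(\hat X\Delta)$ is diagonal in the eigenbasis of $\Delta$, and its eigenvalues are precisely the three numbers $1-y$. As $|\beta|^2=2$, eq.~(\ref{Vbound}) follows.

For invertible $\psi$, equality forces $\det\psi>0$ and singular values $(t,t,1)$. If $t\neq1$, it also forces $\beta$ to lie along the third axis. This is eq.~(\ref{Veq}). The three numbers $1-y$ determine the eigenvalues of $\tilde\Delta$ linearly, so we also get $|\tilde\Delta|^2\leq cV$.

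\subsection{Vacua}

In both cases $V\geq0$, and $|\Delta|^2\leq cV$ when $V$ is small. Then
\[
\sum_{A,B}|\psi_A\wedge\psi_B-f_{ABC}\psi_C|^2=6V_*-\tfrac12\tr(\hat T_A^T\Delta\hat T_A\Delta)\leq cV.
\]
The zeros of $V$ are thus the orthogonal homomorphisms. They form $\M={\rm Aut}(\g)$, a finite union of copies of $Ad(G)$, so $G$ is broken to $Z(G)$. The linearized homomorphism condition is solved only by derivations, which are tangent to $\M$. Hence ${\rm dist}(\psi,\M)^2\leq cV$ for small $V$. Since $\tilde\psi$ is bounded and no farther from $\M$ than $\psi$, we have in all cases
\begin{equation}
{\rm dist}(\tilde\psi,\M)^2\leq cV(\psi).
\label{dist}
\end{equation}

This fails for $SU(N)$, $N\geq3$, at $\epsilon=1$. Let $\psi$ be the projection onto a root $\mathfrak{su}(2)$, followed by the irreducible $N$-dimensional representation. The squared structure constants of the subalgebra add up to $6/N$, and the representation multiplies squared norms by $N(N^2-1)/6$. Then $Q=C=d$ and $V_*=0$, although $\psi$ has rank three.

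\section{A bound for center charges}
\label{bound}

\subsection{The screened gauge field}

We subtract the Higgs current from the gauge field,
\begin{equation}
\tilde A_i=A_i-j_i,\qquad j_i=\Pi(\xi_i\tilde\psi^T),\qquad\xi_i=D_i\tilde\psi.
\end{equation}
This is a smooth connection, equal to $A_i$ wherever $D_i\psi=0$. In the Abelian model, its curvature is the gauge-invariant Jacobian, whose pointwise bound by the energy density is Bogomol'nyi's inequality \cite{Bog,PPS}. Here the curvature contains an additional commutator.

Let $1,2$ label any pair of orthonormal directions. Using $[D_1,D_2]\tilde\psi=\hat F_{12}\tilde\psi$,
\begin{equation}
\tilde F_{12}=F_{12}-D_1j_2+D_2j_1+j_1\wedge j_2=\Pi(\hat F_{12}\tilde\Delta)+2\,\Pi(\xi_1\xi_2^T)+j_1\wedge j_2.
\end{equation}
For any $\beta\in\mathcal O_z$, this gives
\begin{equation}
\langle\beta,\tilde F_{12}\rangle=\langle F_{12},\Pi(J\tilde\Delta)\rangle+2\langle\xi_1,J\xi_2\rangle-\langle j_1,Jj_2\rangle.
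\label{three}
\end{equation}
By eq.~(\ref{Vbound}), the first term obeys
\begin{equation}
\langle F_{12},\Pi(J\tilde\Delta)\rangle\leq|F_{12}|^2+\tfrac14|\Pi(J\tilde\Delta)|^2\leq|F_{12}|^2+2V.
\label{first}
\end{equation}

For the other two, put $\xi=\xi_1+i\xi_2$ and $j=j_1+ij_2$. Let $P_\pm$ project onto the eigenspaces $J=\pm i$. Then $2\langle\xi_1,J\xi_2\rangle=|P_+\xi|^2-|P_-\xi|^2$, and similarly for $j$.

If $JY=-iY$, then $\hat Y$ shifts the eigenvalues of $J$ by $-i$, so $P_+\hat Y=0$. With hermitian scalar products, it follows that $\langle Y,j\rangle=\langle\hat Y,(1-P_+)\xi\tilde\psi^T\rangle$. By eq.~(\ref{trunc}),
\begin{equation}
|P_-j|^2\leq\tfrac32|(1-P_+)\xi|^2.
\label{jminus}
\end{equation}
Consequently,
\begin{align}
|\xi|^2-2\langle\xi_1,J\xi_2\rangle+\langle j_1,Jj_2\rangle
&=|(1-P_+)\xi|^2+|P_-\xi|^2+\tfrac12|P_+j|^2-\tfrac12|P_-j|^2\nonumber\\
&\geq\tfrac14|(1-P_+)\xi|^2+\tfrac12|P_+j|^2.
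\label{second}
\end{align}
Equations (\ref{trunc}), (\ref{three}), (\ref{first}) and (\ref{second}) give the pointwise inequality
\begin{equation}
\|\tilde F_{12}\|_z\leq e,\qquad\text{where}\quad\|X\|_z:=\tfrac12\max_{\beta\in\mathcal O_z}\langle\beta,X\rangle.
\label{point}
\end{equation}

\subsection{Holonomies}

Consider a family of piecewise smooth loops $x(s,t)$, labeled by $s$, with a common base point. Let $U(s)\in G$ be the holonomy of $\tilde A$. For an $Ad(G)$ bundle, we take a continuous lift to $G$. If $W(s,t)$ is the parallel transport from the base point, then
\[
-iU^{-1}\partial_sU=\int dt\;W^{-1}\tilde F(\partial_sx,\partial_tx)\,W.
\]

Suppose first that $U(s)=Se^{iH}S^{-1}$ is regular for all $s$. The Cartan component of $-iS^{-1}(U^{-1}\partial_sU)S$ is $\partial_sH$, because the two terms containing $S^{-1}\partial_sS$ have opposite Cartan components. For $\beta\in\h\cap\mathcal O_z$, we get
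\[
\tfrac12\langle\beta,\partial_sH\rangle\leq\int dt\,\|\tilde F(\partial_sx,\partial_tx)\|_z.
\]

In general, $U_0U(s)$ is regular for all $s$ for almost every constant $U_0$, since the singular elements have codimension three. This replacement does not change $U^{-1}\partial_sU$. Integrating and letting $U_0\to1$,
\begin{equation}
\tfrac12\big\langle\beta,H(U(s_2))-H(U(s_1))\big\rangle\leq\int_\Sigma\|\tilde F_{12}\|_z\,dS\leq\int_\Sigma e\,dS.
\label{hol}
\end{equation}
Here $\Sigma$ is the swept surface, counted with multiplicity, and $1,2$ is its oriented tangent frame. The first inequality is a standard type of estimate of holonomy by curvature; see ref.~\cite{Ent}. The elements of $\h\cap\mathcal O_z$ span $\h$, so the energy on $\Sigma$ controls the whole change of $H$.

\subsection{Loops of small energy}

We also need that, for any loop of length at least one,
\begin{equation}
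{\rm dist}(U,Z(G))\leq c\oint e\,dl.
\label{small}
\end{equation}
We may assume that the integral is small. By eqs.~(\ref{trunc}) and (\ref{dist}), the function $\delta={\rm dist}(\tilde\psi,\M)$ satisfies $\oint(\delta^2+\dot\delta^2)\leq c\oint e$, so it is uniformly small. The nearest point of $\M$ is then unique. An $Ad(G)$ gauge transformation along the loop makes it a constant $R$.

In this gauge $\tilde\psi=(1+n)R$, with $\Pi n=0$ and $|n|=\delta$. Along the loop, $D\tilde\psi\,R^{-1}=\dot n+\hat A+\hat An$. Since $\dot n$ is orthogonal to $\hat A$, we have $|\dot n|+|A|\leq c|D\tilde\psi|$. Moreover,
\[
j=\Pi\big[(\dot n+\hat A+\hat An)(1+n^T)\big]=A+O\big(|n|(|\dot n|+|A|)\big).
\]
Thus $|\tilde A|\leq c\,\delta\,|D\tilde\psi|\leq ce$. The holonomy in $Ad(G)$ is within $c\oint e$ of the identity, which proves eq.~(\ref{small}).

\section{Center vortices}
\label{vort}

\subsection{Tensions}

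Take any configuration on the plane with finite $E=\int e\,d^2x$. Let $U(r)$ be the holonomy of $\tilde A$ around the circle of radius $r$, joined to the origin by a radial segment. By eq.~(\ref{hol}), $H(U(r))$ converges as $r\to\infty$. There are arbitrarily large circles with arbitrarily small $\oint e$, so by eq.~(\ref{small}) the limit is $H(z)$ for some $z\in Z(G)$.

We call $z$ the charge. When the fields are in a local vacuum at large distances, $\tilde A=A$ there, and this is the definition by the Wilson loop used in ref.~\cite{Ox}.

If $z\neq1$, then $H$ runs from $0$ to $2\pi\beta_z$. Equation (\ref{hol}), with $\beta=\beta_z$, gives
\begin{equation}
E\geq\int\|\tilde F_{12}\|_z\,d^2x\geq\pi|\beta_z|^2=\sigma_z.
\label{main}
\end{equation}
The unit vortex (\ref{NO}), (\ref{BPS}) attains this value.

\subsection{Minimizers}

Suppose that $E=\sigma_z$. Then eq.~(\ref{point}) is an equality everywhere. At each point, some $\beta\in\mathcal O_z$ saturates all the estimates leading to it.

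The set where $\psi$ is invertible is open and nonempty, and it contains the closed set where $\psi\in\M$. If these sets were equal, both would be the whole plane. The computation following eq.~(\ref{small}), with $n=0$, would then give a flat $\tilde A$ and $z=1$. Hence there is a disk on which $\psi$ is invertible and not in $\M$. There, eqs.~(\ref{Veq}) and (\ref{first})--(\ref{second}) imply $\psi=(P_0+tP)R$, with $t\neq1$, and
\begin{equation}
F_{12}=\tfrac12(1-t^2)\beta,\quad D_1\psi=JD_2\psi,\quad P_0D_i\psi=0,\quad Pj_i=0.
\label{eqs}
\end{equation}
As $t^2=1-\tr\Delta/m$, the fields $t$, $\beta$ and $R$ are smooth. Choose a gauge on the disk in which $\beta$ is constant, and write $\partial_iR\,R^{-1}=\hat\nu_i$. Then
\[
D_i\psi\,R^{-1}=\hat A_i(P_0+tP)+(P_0+tP)\hat\nu_i+(\partial_it)P.
\]
The vanishing of the block $P_0(\cdots)P$ gives $P\nu_i=-tPA_i$. The block $P(\cdots)P_0$ is then $(1-t^2)P\hat A_iP_0$, so $Pj_i=\frac12(1-t^2)PA_i$. It follows that $PA_i=P\nu_i=0$. The subalgebra $\el'=R^{-1}\el$ is therefore constant, and on the disk
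\begin{equation}
D_i(\psi Y)=0,\qquad\psi\hat Y=\widehat{\psi Y}\,\psi\qquad(Y\in\el').
\label{ident}
\end{equation}

A minimizer solves the YMH equations, since variations of compact support preserve the charge. In a local Coulomb gauge these equations are elliptic and analytic, so gauge-invariant polynomials in the fields and their derivatives are real analytic \cite{Mor}. Thus eq.~(\ref{ident}) holds on the whole plane.

In the radial gauge about a point $x_0$ of the disk, the first identity gives $\psi Y=R(x_0)Y$ everywhere. It also shows that $A_i$ commutes with $\el$. The second identity then says that $\psi R(x_0)^{-1}$ commutes with the action of $\el$. By \S\ref{weights}, the pair $A_i$, $\psi R(x_0)^{-1}$ has the form (\ref{NO}). By eq.~(\ref{eqs}), it satisfies eq.~(\ref{BPS}) on the disk, and hence everywhere. Its tension fixes $n=1$. Restoring $v$, we have proved the following.

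\medskip\noindent{\bf Theorem 1.} {\it For the couplings (\ref{line}), (\ref{range}), every smooth configuration of finite tension and charge $z\neq1$ has tension at least $\pi v^2|\beta_z|^2$. Equality holds exactly for the unit vortex (\ref{NO}), (\ref{BPS}), up to translations, gauge transformations and flavor transformations. In $SU(N)$, the minimum tension of $N$-ality $k$ is}
\begin{equation}
\sigma_k=2\pi v^2\,k(N-k).
\end{equation}

For the other groups, $\sigma_z/2\pi v^2$ is the complex dimension of the symmetric space. It equals $n-2$ for the vector class of $Spin(n)$, $n\geq6$, and $n(n-1)/2$ for the spinor classes of $Spin(2n)$. It is $16$ for $E_6$ and $27$ for $E_7$.

\section{Junctions}
\label{junc}

\subsection{Quark sources}

A quark is represented by an external monopole \cite{Ox}. We remove a ball of fixed radius $\rho$ around each source and allow all smooth fields outside, on an $Ad(G)$ bundle. When a sphere around the $n$-th source is swept by loops, the lifted holonomy runs from $1$ to a center element $z_n$. This charge depends only on the bundle. In $SU(N)$ it is the $N$-ality of the quark. We assume $\prod_nz_n=1$.

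By eq.~(\ref{hol}), any sphere enclosing only the $n$-th source carries $\int e\,dS\geq\sigma_{z_n}$. For a quark and an antiquark at distance $L$, integration over concentric spheres gives
\begin{equation}
E\geq\sigma_z\,(L-2\rho).
\end{equation}

\subsection{Normal junctions}

Fix distinct points $y_n$ in the plane $x^3=0$, and place the sources at $Ly_n$. Let $E(L)$ be the infimum of the energy.

A {\it network} is a finite set of oriented segments, meeting only at endpoints and labeled by center elements. Reversing a segment inverts its label. The product of the outgoing labels must be $z_n$ at $y_n$, and $1$ at every other vertex. A segment of length $l$ and label $z$ costs $\sigma_zl$, and the trivial label costs nothing. Let $\mathcal L$ be the infimum of the total cost. We shall show that $E(L)/L\to\mathcal L$.

For the upper bound, dilate a network by $L$. Along each segment put the minimal vortex, cut off so that it is in a local vacuum outside a large fixed radius. This raises its tension by an arbitrarily small amount. Outside fixed balls around the vertices the tubes are disjoint, and they can be glued to $\psi=1$, $A=0$ by $Ad(G)$ gauge transformations.

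The class of the bundle on the sphere around a vertex is the product of the outgoing labels. The fields therefore extend into the ball, or down to radius $\rho$ at a source, with an energy independent of $L$. Hence $\limsup E(L)/L\leq\mathcal L$.

For the lower bound, we convert the fields into a multivalued function on the plane of the quarks. Such functions are a known way of describing minimal networks \cite{Bra}. Take configurations with $L\to\infty$ and $E/L\to\mathcal E<\infty$. Set $e=0$ inside the balls, and let $\bar e(y)=\int e(y,x^3)\,dx^3$. Since $\bar e$ is integrable, there is a point $y_0$ outside the projected balls with
\[
\bar e(y_0)\leq L^{-4},\qquad\int\frac{\bar e(y)}{|y-y_0|}\,d^2y<\infty.
\]

Let $D_L$ be the disk $|y|<L^2$ with the projected balls removed. For $y\in D_L$ and $h>\rho$, consider the rectangular loop with corners $(y_0,\pm h)$, $(y,\pm h)$. Let $I(y)=\oint e\,dl$ on this loop. By the second condition on $y_0$, the contribution of the horizontal sides is integrable over $y\in D_L$ and $h>\rho$. We can thus choose $h$ so that its integral over $D_L$ is at most one. Then
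\[
\int_{D_L}I\,d^2y\leq E+\pi+1.
\]

Let $U(y)$ be a local lift to $G$ of the holonomy of $\tilde A$. Its branches differ by center elements. When $y$ circles the $n$-th projected ball, the loops sweep a surface enclosing that source. With a suitable orientation, $U$ is then multiplied by $z_n$. No point of the loop moves faster than $y$, so eqs.~(\ref{hol}) and (\ref{small}) give
\begin{equation}
\tfrac12|\nabla\langle\beta,H(U)\rangle|\leq I,\qquad{\rm dist}(U,Z(G))\leq cI,
\label{grad}
\end{equation}
for every branch, every $z\neq1$ and every $\beta\in\h\cap\mathcal O_z$.

Now rescale the plane by $1/L$. Along a subsequence, the measures $L\,I(Ly)\,d^2y$ converge weakly to a measure $\varrho$ of total mass at most $\mathcal E$. By eq.~(\ref{grad}), the functions $H(U(Ly))$ have uniformly bounded variation on each disk avoiding the $y_n$. The integral of ${\rm dist}(U(Ly),Z(G))$ is $O(1/L)$.

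A further subsequence therefore converges locally in $L^1$ to a multivalued function $\zeta$. It has bounded variation, values in $Z(G)$, and monodromy $z_n$ around $y_n$. Each branch satisfies
\[
\tfrac12|\nabla\langle\beta_z,H(\zeta)\rangle|\leq\varrho
\]
in the sense of measures. Where $\zeta$ jumps by a factor $z$, use the branch that jumps from $1$ to $z$. The left side then has density $\pi|\beta_z|^2=\sigma_z$ per unit length. The jump set $\Gamma$, labeled by these factors, thus has cost
\begin{equation}
\int_\Gamma\sigma_z\,dl\leq\mathcal E.
\label{cost}
\end{equation}

Since $\Gamma$ has finite length, some large circle avoids it, and we discard what lies outside. Cutting the plane along any fixed network makes $\zeta$ single valued, so $\Gamma$ differs from that network by the boundary of a $Z(G)$-valued function. Hence $\Gamma$ is a rectifiable flat chain with the prescribed boundary at the $y_n$.

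The tensions of Theorem 1 are symmetric and subadditive, so they define a norm on $Z(G)$. The mass of $\Gamma$ in this norm is the cost (\ref{cost}) \cite{Fle}. A flat chain of finite mass is a flat limit of polyhedral chains with converging masses \cite{Fle}. Their boundaries converge too. As $Z(G)$ is finite, the prescribed boundary can be restored by adding segments of vanishing total length. Therefore $\mathcal L\leq\mathcal E$.

For three fundamental quarks in $SU(3)$, all nontrivial labels have the same tension. Each connected component of a network has trivial total charge, so one component contains all three quarks. The shortest such network is the Steiner tree.

\medskip\noindent{\bf Theorem 2.} {\it For the couplings (\ref{line}), (\ref{range}) and coplanar sources, $E(L)/L\to\mathcal L$. In particular, three fundamental $SU(3)$ quarks whose Steiner tree has length $L_Y$ have, as the triangle is dilated,}
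\begin{equation}
E=4\pi v^2L_Y\,(1+o(1)).
\end{equation}

\subsection{Vortex-monopole junctions}

The two-branch junction of ref.~\cite{Ox} joins $SU(N)$ vortices with different fundamental weights $\beta$ and $\beta'$. We take this to mean that every plane $x^3={\rm const}$ has $N$-ality one, and that the gauge-invariant flavor vector $\psi^TF_{12}$ tends to $b\beta$ at one end and to $b\beta'$ at the other. Its mass is
\[
M=\int dx^3\Big(\int e\,d^2x-\sigma_1\Big).
\]
By Theorem 1, $M\geq\frac12\int(|D_3\psi|^2+|F_{13}|^2+|F_{23}|^2)\,d^3x$. If this integral vanished, $\psi^TF_{12}$ would not depend on $x^3$. Thus $M>0$ for every junction.

Now let $A^0_i$, $\psi^0$ be the minimal vortex of weight $\beta$. Let $\alpha$ be the root along $\beta-\beta'$, and $T_\alpha\in\m$ an associated unit generator. Put $X=\sqrt N\,T_\alpha$, so that $e^{\pi\hat X}$ exchanges $\beta$ and $\beta'$. For a function $\theta(x^3)$ running from $0$ to $\pi$, take
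\[
A_{1,2}=A^0_{1,2},\qquad A_3=-\theta'\,\psi^0X,\qquad\psi=\psi^0e^{\theta\hat X}.
\]
Every section is a minimal vortex. For $i=1,2$ we have $F_{i3}=-\theta'(D_i\psi^0)X$, so $|F_{i3}|^2=N\theta'^2|\nabla_i\phi|^2$. In a gauge where $\psi^0=P_0+tP$,
\[
D_3\psi\,e^{-\theta\hat X}=\theta'(\psi^0\hat X-t\hat X\psi^0)=\theta'(1-t^2)P_0\hat XP.
\]
Using eq.~(\ref{BPS}) and the Abelian vortex energy $\pi$, we find
\begin{equation}
M=\frac N2\int\theta'^2dx^3\int\Big(|\nabla_i\phi|^2+\tfrac12(1-|\phi|^2)^2\Big)d^2x=\pi N\int\theta'^2dx^3.
\end{equation}
Spreading the rotation over a length $l$ gives a mass arbitrarily close to $\pi^3N/(g^2l)$, in physical units.

The infimum of the junction mass is therefore zero, and it is not attained. The spreading of a confined monopole along a string with orientational moduli is familiar from supersymmetric theories \cite{Tong}. Here, Theorem 1 also excludes any junction lighter than the straight vortex.

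\section{Conclusions}
\label{conc}

We have obtained a sharp energy bound for vortices whose charge lies in the center of the gauge group. The energy density dominates a norm of the curvature of the screened gauge field, and this curvature must carry the holonomy from the identity to the center. In the range (\ref{range}), the Casimir law and the asymptotic Y-law then follow from minimizing over all classical fields. The monopole junction, in contrast, has no minimizer. A localized valence gluon of lowest energy needs a further ingredient, such as flavor symmetry breaking.

Some questions remain open. For $N\geq3$ we have not treated $1/9<\epsilon\leq1$, which includes the potential of ref.~\cite{JOS} with its additional vacua. The number $1/9$ comes from our estimates and is not claimed to be optimal. We have also not treated couplings off the line (\ref{line}), the groups $Sp(n)$, or noncoplanar sources. Finally, Theorem 2 determines the leading energy of a baryon, but not the field profile at its junction.

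\end{document}
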